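\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\textbf{Metastable states of the BFSS matrix model}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We prove that the black hole phase of the supersymmetric $SU(N)$ matrix quantum mechanics is metastable in the 't~Hooft limit at every sufficiently high fixed temperature $T$. There are at least $(T/C)^{6(N^2-1)}$ orthogonal gauge invariant states in which all but a small expected fraction of the matrix eigenvalues stay in one bunch for a time exponentially large in $N$, although the flat directions are open. We also show that the partition function with infrared cut-off $R$ satisfies $\ln Z=6(N^2-1)\ln T+\mathcal{O}(N^2+N\ln R)$, uniformly in all three parameters.

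\bigskip

\textbf{Mathematical Subject Classification (2020).} 81Q10, 81Q60, 35P15

\bigskip

\textbf{Keywords.} BFSS model, flat directions, metastability, large $N$ limit

\section{Introduction}

Banks, Fischler, Shenker and Susskind proposed in \cite{BFSS} to describe M-theory by the quantum mechanics of nine $N\times N$ matrices, a system obtained earlier as a regularized supermembrane \cite{dWHN}. With the 't~Hooft coupling fixed, its Hamiltonian is
\begin{equation}\label{H}
H=-\frac1N\Delta+N\sum_{a<b}\tr\big(i[X^a,X^b]\big)^2+H_\mathrm{F}(X),
\end{equation}
where the fermionic term $H_\mathrm{F}$ is linear in $X$. The quartic potential vanishes on commuting matrices, and these flat directions form channels which narrow at infinity. Without $H_\mathrm{F}$ the transverse zero-point energy closes the channels \cite{Si83}. The fermions cancel this energy, and $\sigma(H)=[0,\infty)$ \cite{dWLN}.

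For fixed $N$ much has been learnt recently. There are preprints on the uniqueness of the zero-energy state \cite{OA1}, on positive eigenvalues for $N=2$ \cite{OA2,BL}, and on asymptotic completeness \cite{Qi}. Those positive eigenvalues are protected by a selection rule which is argued to fail for $N\ge5$ \cite{SZ}. Estimates uniform in $N$ include lower bounds on the size of the matrices \cite{Li23}, which do not prevent their eigenvalues from escaping.

The question of escape matters because a state in which the eigenvalues form a single bunch is regarded as a black hole \cite{IMSY}, and their departure along the channels as its evaporation. One expects exponentially many such states with an exponentially long lifetime. Lin and Yin \cite{LY} singled out their description within the matrix quantum mechanics as an outstanding question. The expectation is supported by Monte Carlo simulations \cite{AHNT}, by a calculation of the Hawking rate \cite{LSWY}, and by an entropy argument of Berkowitz, Hanada and Maltz \cite{BHM}. A related belief is that the divergence of the partition function caused by the channels is subleading in $N$, cf.~\cite{CW}, so that at high temperature one may use the classical value $6N^2T$ of the energy \cite{KNT}. We are not aware of a proof of either statement.

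We are going to prove both at high temperature. For every $\delta>0$ there are $\rho$ and $T_0$ with the following property. If $T\ge T_0$ and $N\ge\ln T$, there is a space of physical states of dimension at least $(T/C)^{6(N^2-1)}$, with energy at most $CN^2T$, in each of which the expected fraction of eigenvalues outside a bunch of radius $\rho T^{1/4}$ stays below $\delta$ for all $|t|\le\e^N$. This is Corollary~\ref{c:main} below. The temperature is kept fixed as $N\to\infty$, and the evolution is generated by (\ref{H}) with no mass term or cut-off. We do not treat low temperatures, where the dual geometry is weakly curved, and we do not estimate the time at which the first single eigenvalue leaves.

The mechanism is the one proposed in \cite{BHM}. Eigenvalues at a distance $r$ are joined by oscillators of frequency proportional to $r$. Dispersing a fixed fraction of them therefore costs an entropy of order $N^2$, while the volume they can reach in time $t$ returns only $\mathcal{O}(N\ln t)$. To make a proof of this we have to count states in a region of exponentially large size. There the terms of (\ref{H}) are exponentially large, and the eigenvalues may cluster on many scales with no gap between the clusters. We avoid cluster decompositions altogether. Supersymmetry is used to bound $H$ from below by scalar forms (Section~\ref{s:forms}), and determinant inequalities to estimate the phase space volume of these forms (Sections~\ref{s:geom} and~\ref{s:upper}).

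Let us define the model. We denote by $\g$ the real space of traceless Hermitian $N\times N$ matrices, $N\ge2$, of dimension $n=N^2-1$. It carries the Euclidean norm $|Z|=(\tr Z^2)^{1/2}$ and the operator norm $\|Z\|$. For $X\in\g^9$ we put $|X|^2=\sum_a|X^a|^2$ and $\|X\|=\max_a\|X^a\|$. The map $\ad Z=i[Z,\cdot\,]$ is real and antisymmetric on $\g$, and we write
$$
D_a=\ad X^a,\qquad F^{ab}=D_aX^b,\qquad L(X)=\sum_aD_a^TD_a .
$$
Let $\gamma^1,\dots,\gamma^9$ be real symmetric $16\times16$ matrices with $\{\gamma^a,\gamma^b\}=2\delta_{ab}$. Let $\theta_I$, $I=(\beta,A)$, with $1\le\beta\le16$ and $A$ labelling an orthonormal basis of $\g$, be self-adjoint operators with $\{\theta_I,\theta_J\}=2\delta_{IJ}$. They act on the Fock space $\mathcal{F}=\bigwedge(\g\otimes\mathbb{C}^8)$ of dimension $2^{8n}$. The supercharges are
\begin{equation}\label{Q}
Q_\alpha=\sum_{\beta,A}\theta_{\beta A}\Big(-\frac{i}{\sqrt N}\sum_a\gamma^a_{\alpha\beta}\frac{\partial}{\partial X^a_A}+\sqrt N\sum_{a<b}(\gamma^a\gamma^b)_{\alpha\beta}F^{ab}_A\Big),
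\end{equation}
and (\ref{H}) is the expression $\frac1{16}\sum_\alpha Q_\alpha^2$. Physical states, or singlets, are the $SU(N)$-invariant elements of $L^2(\g^9;\mathcal{F})$. The operator $H\ge0$ is defined by closing its quadratic form on the space $\mathcal{D}$ of smooth compactly supported singlets.

For a unit vector $u\in\R^9$ let $x_1(u),\dots,x_N(u)$ be the eigenvalues of $u\cdot X=\sum_au_aX^a$. We measure evaporation by
\begin{equation}\label{nu}
\nu_r(X)=\max_{|u|=1}\,\min_{c\in\R}\,\frac1N\,\#\{i:\ |x_i(u)-c|>r\},
\end{equation}
the fraction of eigenvalues outside the best placed bunch of radius $r$, seen from the worst direction.

Throughout, $C$ denotes absolute constants which may change from line to line, and $\langle f\rangle_\psi=\int f|\psi|^2$. The trace and Hilbert--Schmidt norms of maps on $\g$ are $\|\cdot\|_1$ and $\|\cdot\|_2$. Recall that $\|\ad Z\|\le2\|Z\|$ and $\|\ad Z\|_2^2=2N|Z|^2$ for $Z\in\g$.

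\section{Comparison forms}\label{s:forms}

For $T\ge1$ the substitution $X\to T^{1/4}X$ turns $H$ into $TH_h$. Here $H_h$ is obtained by replacing $N^{-1/2}$ in the first term of (\ref{Q}) by $\varepsilon$, where
$$
h=T^{-3/4}\in(0,1],\qquad\varepsilon=hN^{-1/2}.
$$
We work in the scaled variables and put $q[\psi]=\frac1{16}\sum_\alpha\|Q_\alpha\psi\|^2$ with the scaled supercharges. In this section $\psi$ is any compactly supported $H^1$ function with values in $\mathcal{F}$, not necessarily a singlet. Its gradient in $X^a$ is $\nabla_a\psi$.

We need two tools. For the first, let $K$ be a constant symmetric map on $\g$ and $y=(y^{ab})_{a<b}$ a family of smooth $\g$-valued functions. Replace $\nabla_a$ by $K\nabla_a$ and $F$ by $y$ in $Q_\alpha$. The result has the form $\sum_I\theta_IB_I$ with symmetric scalar operators $B_I$, and its square is
$$
\sum_IB_I^2+\frac12\sum_{I,J}\theta_I\theta_J[B_I,B_J].
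$$
We average over $\alpha$. The matrices $\gamma^a$ and $\gamma^a\gamma^b$, $a<b$, are orthonormal for the product $\frac1{16}\tr U^TV$, hence
\begin{equation}\label{square}
0\le\varepsilon^2\sum_a\|K\nabla_a\psi\|^2+N\langle|y|^2\rangle_\psi+h\big(\psi,\Phi\big((\partial_cy^{ab})K\big)\psi\big).
\end{equation}
Here $\partial_cy^{ab}:\g\to\g$ is the differential in $X^c$, and $\Phi$ is a fixed linear map from families $(J^{abc})$ of maps on $\g$ to operators on $\mathcal{F}$. It is a linear combination, with absolute coefficients, of the expressions $\sum_{A,B}\theta_{\beta A}\theta_{\beta'B}J^{abc}_{BA}$ and their adjoints. Since $\|\sum_Av_A\theta_{\beta A}\|=|v|$ for real $v$, the singular value decomposition gives
\begin{equation}\label{Phi}
\|\Phi(J)\|\le C\max_{a,b,c}\|J^{abc}\|_1 .
\end{equation}
For $K=1$ and $y=F$ the right-hand side of (\ref{square}) equals $q[\psi]$, and $\partial_cF^{ab}=\delta_{bc}D_a-\delta_{ac}D_b$. In particular,
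\begin{equation}\label{crude}
\big|q[\psi]-\varepsilon^2\|\nabla\psi\|^2-N\langle|F|^2\rangle_\psi\big|\le CN^2\big\langle\|X\|\big\rangle_\psi .
\end{equation}

The second tool is localization to unit balls of the operator norm. Let $\tor\subset\g$ be the diagonal matrices. On either of the spaces $\g^9$ and $\tor\times\g^8$, whose dimension we call $m$, there is a Lipschitz function $\phi\ge0$ supported in $\{\|Z\|\le1\}$ such that
\begin{equation}\label{phi}
\int\phi^2=1,\qquad\int|\nabla\phi|^2\le CN^3,\qquad\phi^2\le(CN)^{m/2}.
\end{equation}
Indeed, for the probability density proportional to $\e^{-\lambda N|Z|^2}$ the mean of $|Z|^2$ is $m/(2\lambda N)$. The mean of $\|Z\|$ is at most $C\lambda^{-1/2}$, by the standard bound on the norm of a Gaussian matrix \cite{AGZ}. Fix $\lambda$ so that $\|Z\|\le\frac12$ has probability at least $\frac12$, and take $\phi$ proportional to $\min\{1,(2-2\|Z\|)_+\}\,\e^{-\lambda N|Z|^2/2}$.

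Put $\phi_Y=\phi(\cdot-Y)$. Let $s$ be a form consisting of a potential and of a kinetic term whose real coefficient matrix lies between $0$ and $\varepsilon^2$. The IMS formula \cite[Sec.~3.1]{CFKS} and (\ref{phi}) give
\begin{equation}\label{IMS}
s[\psi]\le\int s[\phi_Y\psi]\,\dd Y\le s[\psi]+CN^2\|\psi\|^2 .
\end{equation}

Our first comparison form contains the weight
$$
M(X)=(1+h^2L(X))^{-1/2},
$$
which lowers the high transverse frequencies to the order of the temperature. If $\|X-Y\|\le1$, then $L(X)\le2L(Y)+72$, and by operator monotonicity
\begin{equation}\label{slow}
\tfrac19M(Y)\le M(X)\le9M(Y).
\end{equation}
We can thus freeze $M$ on each ball. Freezing the transverse problem on cells along a narrowing channel is a familiar device; see \cite[Sec.~2]{BE}, where it is combined with Neumann bracketing.

\begin{lemma}\label{l:M}
We have
$$
\varepsilon^2\sum_a\|M^{1/2}\nabla_a\psi\|^2+N\sum_{a<b}\big\langle|M^{1/2}F^{ab}|^2\big\rangle_\psi\le9q[\psi]+CN^2\|\psi\|^2 .
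$$
\end{lemma}
\begin{proof}
Suppose first that $\psi$ is supported in $\{\|X-Y\|\le1\}$, and put $M_0=M(Y)$. Subtract from $q[\psi]$ the nonnegative quantity (\ref{square}) with $K=1-M_0$ and $y=KF$. Since $1-K^2\ge M_0$, the scalar terms of the difference are at least
$$
\varepsilon^2\sum_a\|M_0^{1/2}\nabla_a\psi\|^2+N\sum_{a<b}\big\langle|M_0^{1/2}F^{ab}|^2\big\rangle_\psi .
$$
The fermionic term is $\Phi$ applied to a family whose nonzero members are
$$
\pm h(D_a-KD_aK)=\pm h(M_0D_a+D_aM_0-M_0D_aM_0).
$$
We have $h\|D_a(Y)M_0\|\le1$ and $\|D_a(X)-D_a(Y)\|\le2$, so these maps have norm at most $9$. By (\ref{Phi}) the fermionic term is bounded by $CN^2\|\psi\|^2$, and (\ref{slow}) gives the claim for such $\psi$. In general we apply this to $\phi_Y\psi$, integrate over $Y$, and use (\ref{IMS}) on both sides.
\end{proof}

The weight $M$ depends on all nine matrices. We also need a potential which is explicit in the eigenbasis of one of them. For a unit vector $u$ put
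$$
D_u=\ad(u\cdot X),\qquad W^b_u=(1+D_u)^{-1}D_uX^b,\qquad A_u=\sum_b|W_u^b|^2 ,
$$
and let $A=\E A_u$, where $\E$ is the uniform average over $u$. In an eigenbasis of $u\cdot X$,
\begin{equation}\label{Au}
A_u=\sum_b\sum_{i,j}\frac{(x_i-x_j)^2}{1+(x_i-x_j)^2}\,|X^b_{ij}|^2 .
\end{equation}

\begin{lemma}\label{l:A}
We have $N\langle A\rangle_\psi\le2q[\psi]+CN^2\|\psi\|^2$.
\end{lemma}
\begin{proof}
Put $\Xi^{ab}=\E(u_aW^b_u-u_bW^a_u)$. Then $|\Xi|^2\le A$, and the antisymmetry of $D_u$ gives
$$
\sum_{a<b}(F^{ab},\Xi^{ab})=\E\sum_b(D_uX^b,W_u^b)=\E\sum_b\big((1+D_u)W^b_u,W^b_u\big)=A .
$$
Hence $|F|^2-|F-\Xi|^2\ge A$. Subtracting from $q[\psi]$ the quantity (\ref{square}) with $K=1$ and $y=F-\Xi$, we find
$$
q[\psi]\ge\big\langle NA-C\max_{a,b,c}\|\partial_c\Xi^{ab}\|_1\big\rangle_\psi .
$$
It is therefore enough to show that
\begin{equation}\label{dXi}
\|\partial_c\Xi^{ab}\|_1\le C\big(N^2+N^{3/2}A^{1/2}\big).
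\end{equation}

Fix $a,b,c$ and abbreviate
$$
D=D_u,\quad G_s=(s+D)^{-1},\quad W=u_aW_u^b-u_bW^a_u,\quad\dot D=u_aD_b-u_bD_a .
$$
We have $\|G_s\|\le1/s$ and $\|DG_s\|\le1$. Differentiating $W^b_u=X^b-G_1X^b$ gives $\partial_cW_u^b=\delta_{bc}DG_1-u_cG_1\ad(X^b-W^b_u)$, and so
$$
\partial_c\Xi^{ab}=\E\big[(u_a\delta_{bc}-u_b\delta_{ac})DG_1\big]+\E\big[u_cG_1\ad W\big]-\E\big[u_cG_1\dot D\big].
$$
The first two terms satisfy the bound (\ref{dXi}), because $\|\cdot\|_1\le N\|\cdot\|_2$ and $\E\|\ad W\|_2\le(2NA)^{1/2}$.

In the third term we integrate by parts on the sphere. The rotation field $\Omega=u_a\partial/\partial u_b-u_b\partial/\partial u_a$ satisfies $\Omega D=\dot D$, hence
$$
-\Omega G_s=G_s\dot DG_s=G_s^2\dot D+G_s^2[D,\dot D]G_s .
$$
By the Jacobi identity, $[D,\dot D]=\ad((1+D)W)=\ad W+[D,\ad W]$. For $s\ge1$ the last term in the display therefore has Hilbert--Schmidt norm at most $3s^{-2}\|\ad W\|_2$. As $G_1=\int_1^\infty G_s^2\,\dd s$, we obtain
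$$
\Big\|\E\big[u_cG_1\dot D\big]-\int_1^\infty\E\big[(\Omega u_c)G_s\big]\,\dd s\Big\|_2\le3(2NA)^{1/2}.
$$
The function $\Omega u_c$ is odd in $u$ and bounded by one. We may thus replace $G_s$ by its odd part $-D(s^2-D^2)^{-1}$, whose integral over $s\ge1$ has operator norm at most $\pi/2$. This proves (\ref{dXi}).
\end{proof}

\section{Volume of the channels}\label{s:geom}

Suppose that $X^1=x$ is diagonal. The potential $A_{e_1}$ controls the entries $X^a_{ij}$ for which $x_i$ and $x_j$ are far apart. The remaining entries may be large if the first axis is an exceptional direction, along which distant bunches are seen on top of each other. To account for this we define, for a Hermitian $Z$ with eigenvalues $z_i$,
$$
\ell(Z)=\ln\det\big(1+(\ad Z)^T\ad Z\big)=\sum_{i,j}\ln\big(1+(z_i-z_j)^2\big),
$$
and we introduce the penalty
$$
P(X)=\sum_{a=2}^9\Big(\frac1{2\pi}\int_0^{2\pi}\ell(X^1\cos s+X^a\sin s)\,\dd s-\ell(X^1)\Big).
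$$
Its average over the rotations $X\mapsto OX$, $O\in SO(9)$, is zero.

We shall use two elementary inequalities, valid for square matrices $U,V$ and $E\ge1$:
\begin{align}
\det(1+U^*U+V^*V)&\le\det(1+U^*U)\det(1+V^*V),\label{det1}\\
\det(1+U^*EU)&\le\det E\,\det(1+U^*U).\label{det2}
\end{align}
Both follow from $\det(1+UV)=\det(1+VU)$ and the monotonicity of the determinant on positive matrices. The first one implies
\begin{equation}\label{sub}
\ell(Z+Z')\le\ell(Z)+\ell(Z')+n\ln2 .
\end{equation}

\begin{lemma}\label{l:vol}
For every $x\in\tor$ and $R\ge1$ there is a continuous function $w_x>0$ on $\g$ with
\begin{equation}\label{wint}
\int_\g w_x\le\e^{CN^2}N^{-n/2}R^N
\end{equation}
and the following property. If $X^1=x$ and $\|X^a-Y^a\|\le1$ for $a=2,\dots,9$, then
\begin{equation}\label{wbound}
\det(1+L)^4\,\e^{-20NA_{e_1}-5P-|X|^2/R^2}\le\e^{CN^2+4\ell(x)-|x|^2/R^2}\prod_{a=2}^9w_x(Y^a),
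\end{equation}
where the left-hand side is evaluated at $X$.
\end{lemma}
\begin{proof}
Let $d_i$ be the distance of $x_i$ from $\tau+\mathbb{Z}$. Since $\int_0^1d_i^{-1/2}\dd\tau=2\sqrt2$, we can fix $\tau$ so that $\sum_id_i^{-1/2}\le3N$. Then
\begin{equation}\label{di}
\sum_i\ln(1/d_i)\le6N .
\end{equation}
The intervals between the points of $\tau+\mathbb{Z}$ divide the indices into blocks. If $i,j$ lie in different blocks, then $|x_i-x_j|\ge d_i+d_j$. As $d_i,d_j\le\frac12$, it follows that
\begin{equation}\label{cross}
m_{ij}:=\frac{(x_i-x_j)^2}{1+(x_i-x_j)^2}\ge d_id_j .
\end{equation}
For a Hermitian $Z$ put $a_x(Z)=\sum_{i,j}m_{ij}|Z_{ij}|^2$, so that $A_{e_1}=\sum_{a\ge2}a_x(X^a)$ by (\ref{Au}). Let $\pi_x(Z)$ be the product over the diagonal blocks of $Z$ of the quantities $\prod_{i<j}(1+(z_i-z_j)^2)$, where the $z_i$ are the eigenvalues of the block. We define
$$
w_x(Z)=\pi_x(Z)^{-1}\,\e^{-Na_x(Z)-|Z|^2/2R^2}.
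$$

We first check (\ref{wint}). Neither $a_x$ nor $\pi_x$ changes when a multiple of the identity is added to $Z$, so extending the integral to all Hermitian matrices increases it. By (\ref{cross}), each pair $i<j$ from different blocks contributes a Gaussian integral not exceeding $\pi/(Nd_id_j)$. On a block of size $k$ we drop $a_x$ and pass to eigenvalues. The Lebesgue measure becomes \cite[Sec.~2.5]{AGZ}
$$
c_k\prod_{i<j}(z_i-z_j)^2\,\dd z,\qquad c_k=\frac{(2\pi)^{k(k-1)/2}}{1!\,2!\cdots k!}\le\Big(\frac{2\pi}N\Big)^{k(k-1)/2}\e^{Nk},
$$
where we have used $j!\ge N^j\e^{-N}$. The factor $\pi_x^{-1}$ absorbs the Vandermonde product, so the block contributes at most $c_k(\sqrt{2\pi}R)^k$. Multiplying these bounds and using (\ref{di}) we get $\e^{CN^2}N^{-N(N-1)/2}R^N$, which gives (\ref{wint}).

We turn to (\ref{wbound}). Write $X^a=B^a+S^a$, where $B^a$ is the block diagonal part. With $E=\mathrm{diag}(1/d_i)$ we have $S^a=E^{1/2}VE^{1/2}$, and $|V|^2\le a_x(X^a)$ by (\ref{cross}). Two applications of (\ref{det2}) give
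$$
\ln\det\big(1+(S^a)^2\big)\le2\ln\det E+\ln\det(1+V^2)\le12N+a_x(X^a).
$$
Since $1+(z-z')^2\le2(1+z^2)(1+z'^2)$, we conclude that
\begin{equation}\label{lS}
\ell(S^a)\le CN^2+2Na_x(X^a).
\end{equation}

Let $\bar x$ be the diagonal matrix obtained by rounding each $x_i$ down to $\tau+\mathbb{Z}$. Then $\ell(x-\bar x)\le CN^2$, and $|\ell(x)-\ell(\bar x)|\le CN^2$ by (\ref{sub}). The matrices $\bar x$ and $B^a$ commute. Denote their joint eigenvalues by $(\bar x_i,z_i)$ and put
$$
\Lambda_a=\sum_{i,j}\ln\Big(1+\frac{(z_i-z_j)^2}{1+(\bar x_i-\bar x_j)^2}\Big)\ \ge\ \ln\pi_x(X^a).
$$
The mean of $\ln(1+r^2\cos^2s)$ over a period is $2\ln\frac12(1+\sqrt{1+r^2})$, which is at least $\ln(1+r^2)-\ln4$. Hence
$$
\ell(\bar x)+\Lambda_a\le\frac1{2\pi}\int_0^{2\pi}\ell(\bar x\cos s+B^a\sin s)\,\dd s+N^2\ln4 .
$$
Returning to $x$ and $X^a$ by means of (\ref{sub}) and (\ref{lS}), we obtain
\begin{equation}\label{Lam}
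\sum_{a\ge2}\Lambda_a\le P+2NA_{e_1}+CN^2 .
\end{equation}

Next, $L(X)\le2L(\bar x,B^2,\dots,B^9)+2L(x-\bar x,S^2,\dots,S^9)$. Factoring out $1+(\ad\bar x)^T\ad\bar x$ and applying (\ref{det1}), we see that
$$
\ln\det\big(1+L(\bar x,B^2,\dots,B^9)\big)\le\ell(\bar x)+\sum_{a\ge2}\Lambda_a .
$$
Using (\ref{det1}) again, together with (\ref{lS}), we get
$$
\ln\det(1+L(X))\le\ell(x)+\sum_{a\ge2}\Lambda_a+2NA_{e_1}+CN^2 .
$$
This inequality and (\ref{Lam}) yield
$$
4\ln\det(1+L)+\sum_{a\ge2}\ln\pi_x(X^a)\le4\ell(x)+5P+18NA_{e_1}+CN^2 .
$$
Thus (\ref{wbound}) holds with $\pi_x(X^a)^{-1}\e^{-2Na_x(X^a)-|X^a|^2/R^2}$ in place of $w_x(Y^a)$.

It remains to pass from $X^a$ to $Y^a$. We have $a_x(Y^a)\le2a_x(X^a)+2N$ and $|Y^a|^2\le2|X^a|^2+2N$. The ordered eigenvalues of corresponding blocks differ by at most one, so $\pi_x(Y^a)\le\e^{CN^2}\pi_x(X^a)$. This completes the proof.
\end{proof}

\section{Upper bound}\label{s:upper}

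The entropy lost by dispersing the eigenvalues will be expressed through the smooth, bounded, nonnegative function
$$
\Gamma(X)=\ln\det(1+L)-\ln\det(1+h^2L).
$$
It is gauge and rotation invariant, and it controls (\ref{nu}):
\begin{equation}\label{Gnu}
\Gamma(X)\ge N^2\nu_\rho(X)\ln\rho\qquad\text{for }1\le\rho\le1/h .
\end{equation}
Indeed, $g(s)=\ln\frac{1+s}{1+h^2s}$ is nondecreasing and $L\ge D_u^TD_u$, so $\Gamma\ge\sum_{i,j}g((x_i(u)-x_j(u))^2)$. If $u$ attains the maximum in (\ref{nu}), then for each $i$ there are at least $N\nu_\rho$ indices $j$ with $|x_i-x_j|>\rho$. Finally, $g(\rho^2)\ge\ln\frac12(1+\rho^2)\ge\ln\rho$.

\begin{theorem}\label{t:upper}
Let $H_{h,R}=50H_h+|X|^2/R^2-4\Gamma$ be defined by closing its form on $\mathcal{D}$. For all $N\ge2$, $0<h\le1$ and $R\ge1$ its spectrum is discrete, and
$$
\Tr\e^{-H_{h,R}}\le\e^{CN^2}h^{-8n-N}R^{10N}.
$$
\end{theorem}
\begin{proof}
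Put $\eta=\varepsilon^2/(N^2R)$ and consider the scalar form
\begin{align*}
b[\psi]&=\eta\|\nabla_1\psi\|^2+\varepsilon^2\sum_{a\ge2}\|M^{1/2}\nabla_a\psi\|^2+\langle\mathcal{U}\rangle_\psi,\\
\mathcal{U}&=N\sum_{a\ge2}|M^{1/2}D_1X^a|^2+20NA_{e_1}+5P-4\Gamma+|X|^2/R^2 .
\end{align*}
Let $\psi\in\mathcal{D}$ be normalized. By (\ref{crude}) we have $\eta\|\nabla\psi\|^2\le q[\psi]+\langle|X|^2/R^2\rangle_\psi+C$. The weight $M$ is rotation invariant, while $A_{e_1}$ and $P$ average to $A$ and to zero. Lemmas~\ref{l:M} and~\ref{l:A} therefore give
\begin{equation}\label{av}
\int_{SO(9)}b[\psi\circ O]\,\dd O\le50q[\psi]+\big\langle2|X|^2/R^2-4\Gamma\big\rangle_\psi+CN^2 .
\end{equation}
We are going to show that every finite orthonormal family $\{\psi_k\}\subset\mathcal{D}$ satisfies
\begin{equation}\label{goal}
\sum_k\e^{-b[\psi_k]}\le\e^{CN^2}h^{-8n-N}R^{10N}.
\end{equation}
The functions $\psi_k\circ O$ are again orthonormal singlets. By (\ref{av}) and Jensen's inequality, the bound (\ref{goal}) then holds also for the form of $H_{h,R/\sqrt2}$. It extends by density to the form domain, and the theorem follows on replacing $R$ by $\sqrt2R$.

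To prove (\ref{goal}) we diagonalize $X^1$. The integral of a gauge invariant function over $\g^9$ is a constant multiple of its integral over $\mathcal{C}\times\g^8$ with the weight $J(x)^2$. Here $\mathcal{C}=\{x\in\tor:\,x_1>\dots>x_N\}$ and $J(x)=\prod_{i<j}(x_i-x_j)$. Thus the functions
$$
\chi_k(x,X^2,\dots,X^9)=\mathrm{const}\cdot J(x)\,\psi_k(x,X^2,\dots,X^9),\qquad x\in\mathcal{C},
$$
extended by zero, are orthonormal in $L^2(\tor\times\g^8;\mathcal{F})$ and belong to $H^1$. All the integrands in $b[\psi_k]$ are gauge invariant, and $|\nabla_1\psi_k|\ge|\nabla_x\psi_k|$. Moreover, $\int_\mathcal{C}J^2|\nabla_x\psi_k|^2=\int_\mathcal{C}|\nabla_x(J\psi_k)|^2$, because $J$ is harmonic and vanishes on $\partial\mathcal{C}$. Hence $b[\psi_k]\ge\tilde b[\chi_k]$, where $\tilde b$ is given on $\tor\times\g^8$ by the same expression as $b$, with $\nabla_x$ in place of $\nabla_1$.

For $Y\in\tor\times\g^8$ let $b_Y$ denote the form
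$$
\eta\|\nabla_x\chi\|^2+\frac{\varepsilon^2}9\sum_{a\ge2}\|M(Y)^{1/2}\nabla_a\chi\|^2+\langle\mathcal{U}\rangle_\chi
$$
on the cell $\{\|X-Y\|<1\}$ with Dirichlet conditions, and also the corresponding operator. By (\ref{IMS}) and (\ref{slow}),
$$
\tilde b[\chi_k]\ge\int b_Y[\phi_Y\chi_k]\,\dd Y-CN^2 .
$$
Jensen's inequality for the direct integral of the $b_Y$, followed by the last bound in (\ref{phi}), gives
\begin{equation}\label{cells}
\sum_k\e^{-b[\psi_k]}\le\e^{CN^2}\!\int\sum_k\big(\phi_Y\chi_k,\e^{-b_Y}\phi_Y\chi_k\big)\dd Y\le\e^{CN^2}N^{4n}\!\int\Tr\e^{-b_Y}\dd Y .
\end{equation}

The kinetic part of $b_Y$ has constant coefficients. The Golden--Thompson--Symanzik inequality \cite[Sec.~9]{Si79} states that the trace of the heat semigroup of such an operator does not exceed the corresponding classical phase space integral. As $\dim\mathcal{F}=2^{8n}$, it yields
\begin{equation}\label{GT}
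\Tr\e^{-b_Y}\le\e^{CN^2}\eta^{-N/2}\varepsilon^{-8n}\det M(Y)^{-4}\int_{\|X-Y\|<1}\e^{-\mathcal{U}(X)}\,\dd X .
\end{equation}
We have $\e^{4\Gamma}=\det(1+L)^4\det M^8$, and $N|X^a-Y^a|^2\le N^2$ in the cell. By (\ref{slow}) and Lemma~\ref{l:vol}, the integrand in (\ref{GT}) is therefore at most
$$
\e^{CN^2+4\ell(x)-|x|^2/R^2}\det M(Y)^8\prod_{a=2}^9w_x(Y^a)\,\e^{-N|X^a-Y^a|^2-\frac N9|M(Y)^{1/2}D_1X^a|^2}.
$$
For fixed $x$ and $Y$ the last factor is Gaussian in $X^a$. By (\ref{det2}) with $E=9M(Y)^{-1}$, its integral over $\g$ is at most
$$
\Big(\frac\pi N\Big)^{n/2}\det\big(1+\tfrac19D_1^TM(Y)D_1\big)^{-1/2}\le\Big(\frac{9\pi}N\Big)^{n/2}\det M(Y)^{-1/2}\,\e^{-\ell(x)/2}.
$$
There are eight such integrals, so both $\ell(x)$ and $\det M(Y)$ cancel. For every $x$ with $\|x-Y^1\|<1$, integration over the section of the cell gives
$$
\det M(Y)^{-4}\int\e^{-\mathcal{U}}\,\dd X^2\cdots\dd X^9\le\e^{CN^2}N^{-4n}\,\e^{-|x|^2/R^2}\prod_{a=2}^9w_x(Y^a).
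$$
We integrate this over $Y^2,\dots,Y^9$ using (\ref{wint}), then over $Y^1$, which ranges over a set of volume at most $(2\sqrt N)^N$, and finally over $x$. The result is at most $\e^{CN^2}N^{-8n}R^{9N}$. Now $\varepsilon^{-8n}=h^{-8n}N^{4n}$ and $\eta^{-N/2}=h^{-N}(N^3R)^{N/2}$, so (\ref{cells}) and (\ref{GT}) give (\ref{goal}).
\end{proof}

\section{Lower bound and thermal states}

A bounded region already supports a number of states comparable with the bound of Theorem~\ref{t:upper}.

\begin{theorem}\label{t:lower}
For all $N\ge2$ and $0<h\le1$ there is a finite-dimensional subspace $\mathcal{K}$ of the form domain of $H_h$, with $\dim\mathcal{K}\ge C^{-n}h^{-8n}$, whose elements are supported in $\{\|X\|\le2\}$ and satisfy $q[\psi]\le CN^2\|\psi\|^2$.
\end{theorem}
\begin{proof}
All distances in this proof refer to the operator norm. Choose a maximal family $Y_1,\dots,Y_d$ in the unit ball of $\g^9$ whose gauge orbits are at mutual distances greater than $2h$.

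Every gauge transformation of $\g^9$ is a conjugation by some $\e^{iZ}$ with $Z\in\g$ and $\|Z\|\le2\pi$. This set of $Z$ is a ball in an $n$-dimensional normed space, and $\|\e^{iZ}-\e^{iZ'}\|\le\|Z-Z'\|$. Hence each of the $d$ orbits can be covered by $(C/h)^n$ balls of radius $h$. By maximality, the concentric balls of radius $3h$ cover the unit ball of $\g^9$. Comparing volumes we get $d\,(C/h)^n(3h)^{9n}\ge1$, so $d\ge C^{-n}h^{-8n}$.

With $\phi$ from (\ref{phi}) define
$$
f_j(X)=\Big(h^{-9n}\int_{SU(N)}\phi\Big(\frac{UXU^*-Y_j}h\Big)^2\dd U\Big)^{1/2}.
$$
These functions are gauge invariant, Lipschitz and normalized, and they have disjoint supports contained in $\{\|X\|\le2\}$. By the Schwarz inequality, $\|\nabla f_j\|^2\le h^{-2}\|\nabla\phi\|^2\le CN^3h^{-2}$. The Fock vacuum $\omega\in\mathcal{F}$ is gauge invariant, and we let $\mathcal{K}$ be the span of the $f_j\omega$. On this space $\varepsilon^2\|\nabla\psi\|^2\le CN^2\|\psi\|^2$. Since $|F|^2\le CN$ on the supports, (\ref{crude}) gives the energy bound.
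\end{proof}

From now on the results are stated in the original variables of (\ref{H}). The two bounds show that the channels affect the free energy at order $N^2$ only if the cut-off is exponentially large, in the following sense.

\begin{corollary}
Let $N\ge2$, $T\ge1$, $R\ge3T^{1/4}$, and $Z=\Tr\exp(-H/T-|X|^2/R^2)$, the trace being taken over singlets. Then
$$
-CN^2\le\ln Z-6(N^2-1)\ln T\le CN^2+10N\ln R .
$$
For $1<\rho\le T^{3/4}$ the mean of $\nu_{3\rho T^{1/4}}$ in the corresponding Gibbs state is at most $(C+3N^{-1}\ln R)/\ln\rho$.
\end{corollary}
\begin{proof}
We scale with $50T$ in place of $T$. The exponent becomes $-(H_{h,R'}+4\Gamma)$, with $h=(50T)^{-3/4}$ and $R'=(50T)^{-1/4}R\ge1$. Note that $h^{-N}R'^{10N}\le R^{10N}$. Since $\Gamma\ge0$, Theorems~\ref{t:upper} and~\ref{t:lower} give the two bounds on $Z$.

Let $\bar\Gamma$ be the Gibbs mean of $\Gamma$. Jensen's inequality in an eigenbasis of the Gibbs state gives $Z\e^{4\bar\Gamma}\le\Tr\e^{-H_{h,R'}}$. Hence $4\bar\Gamma\le CN^2+10N\ln R$, and the last claim follows from (\ref{Gnu}) and $50^{1/4}<3$.
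\end{proof}

\section{Time evolution}

We now remove the cut-off. The next theorem applies to any space of initial states with the entropy, energy and size of the thermal bunch, and shows that almost all of it is metastable.

\begin{theorem}\label{t:time}
For every $\kappa\ge1$ there is a constant $C_\kappa$ such that the following holds for all $N\ge2$ and $T\ge1$. Let $\mathcal{K}$ be a finite-dimensional subspace of the form domain of $H$, with $\dim\mathcal{K}\ge\e^{-\kappa N^2}T^{6n}$, whose unit vectors satisfy
$$
\|H^{1/2}\psi\|^2\le\kappa N^2T,\qquad\langle|X|^2\rangle_\psi\le\kappa NT^{1/2}.
$$
Then there is a subspace $\mathcal{M}\subset\mathcal{K}$ with $\dim\mathcal{M}\ge(1-\e^{-N^2})\dim\mathcal{K}$ such that
\begin{equation}\label{law}
\big\langle\nu_{\rho T^{1/4}}\big\rangle_{\e^{-itH}\psi}\le\frac1{\ln\rho}\Big(C_\kappa+\frac4N\ln\big(T(1+|t|)\big)\Big)
\end{equation}
for every unit vector $\psi\in\mathcal{M}$, every $t\in\R$, and $1<\rho\le T^{3/4}$.
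\end{theorem}
\begin{proof}
We pass to the scaled variables and write $\psi_s=\e^{-isH_h}\psi$ with $s=Tt$. The assumptions become $\dim\mathcal{K}\ge\e^{-\kappa N^2}h^{-8n}$, $q[\psi]\le\kappa N^2$ and $\langle|X|^2\rangle_\psi\le\kappa N$. The value of $C_\kappa$ may change from line to line.

We begin with a propagation estimate. Let $f$ be real, smooth and gauge invariant, with $f$ and $\nabla f$ bounded. The Clifford relations give $\|[Q_\alpha,f]\psi\|^2=\varepsilon^2\langle|\nabla f|^2\rangle_\psi$. For $\psi\in D(H_h)$ we therefore have
\begin{equation}\label{speed}
\Big|\frac{\dd}{\dd s}\langle f\rangle_{\psi_s}\Big|=\frac18\Big|\mathrm{Im}\sum_\alpha\big(Q_\alpha\psi_s,[Q_\alpha,f]\psi_s\big)\Big|\le2\varepsilon\,q[\psi]^{1/2}\langle|\nabla f|^2\rangle_{\psi_s}^{1/2}.
\end{equation}
The integrated inequality extends by density to the form domain. Take $f=|X|^2/(1+\sigma|X|^2)$, for which $|\nabla f|^2\le4f$, and let $\sigma\searrow0$. For unit vectors of $\mathcal{K}$ we obtain
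\begin{equation}\label{ball}
\langle|X|^2\rangle_{\psi_s}\le\kappa N(1+2|s|)^2 .
\end{equation}
In particular, radial cut-offs show that $\psi_s$ lies in the form domain of every $H_{h,R}$.

We apply (\ref{speed}) also to $f=\Gamma$. For $0<\mu\le1$ the derivative of $\ln\det(1+\mu^2L)$ in a direction $Z\in\g^9$ equals
$$
2\mu^2\sum_a\tr\big((1+\mu^2L)^{-1}D_a^T\ad Z^a\big),
$$
and $\mu\|(1+\mu^2L)^{-1}D_a^T\|\le1$. Hence $|\nabla\Gamma|\le CN^{3/2}$, and
\begin{equation}\label{lip}
\big|\langle\Gamma\rangle_{\psi_s}-\langle\Gamma\rangle_{\psi_{s'}}\big|\le C_\kappa N^2|s-s'| .
\end{equation}
It is thus enough to control integer values of $s$.

For $j\in\mathbb{Z}$ put $R_j=1+|j|$. Let $Z_j$ be the bound of Theorem~\ref{t:upper} for $R=R_j$, and define $E_j$ by
$$
Z_j\,\e^{E_j}=\frac{\e^{-N^2}\dim\mathcal{K}}{3R_j^2}.
$$
The spectral projection $\Pi_j$ of $H_{h,R_j}$ onto $(-\infty,E_j)$ has rank at most $Z_j\e^{E_j}$. Since $\sum_jR_j^{-2}<3$, the space
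$$
\mathcal{M}=\{\psi\in\mathcal{K}:\ \Pi_j\psi_j=0\ \text{for all }j\in\mathbb{Z}\}
$$
has codimension at most $\e^{-N^2}\dim\mathcal{K}$ in $\mathcal{K}$.

For a unit vector $\psi\in\mathcal{M}$ the form of $H_{h,R_j}$ at $\psi_j$ is at least $E_j$. Using conservation of $q$, the bound (\ref{ball}) and the assumption on $\dim\mathcal{K}$, we find
\begin{align*}
4\langle\Gamma\rangle_{\psi_j}&\le50q[\psi]+R_j^{-2}\langle|X|^2\rangle_{\psi_j}-E_j\\
&\le C_\kappa N^2+N\ln(1/h)+(10N+2)\ln R_j .
\end{align*}
By (\ref{lip}) it follows that for all real $s=Tt$
$$
\langle\Gamma\rangle_{\psi_s}\le C_\kappa N^2+\tfrac14N\ln(1/h)+3N\ln(1+|s|)\le C_\kappa N^2+4N\ln\big(T(1+|t|)\big).
$$
Together with (\ref{Gnu}) this gives (\ref{law}).
\end{proof}

The space of Theorem~\ref{t:lower} satisfies the assumptions with an absolute $\kappa$, and we arrive at the result announced in the introduction.

\begin{corollary}\label{c:main}
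For every $\delta\in(0,1)$ there are $\rho$ and $T_0$ such that for all $T\ge T_0$ and $N\ge\ln T$ there is a space $\mathcal{M}$ of singlets with
$$
\dim\mathcal{M}\ge(T/C)^{6(N^2-1)}\ge\e^{N^2}
$$
and the following properties. Every unit vector $\psi\in\mathcal{M}$ is supported in $\{\|X\|\le2T^{1/4}\}$, has mean energy at most $CN^2T$, and satisfies
\begin{align*}
\big\langle\nu_{\rho T^{1/4}}\big\rangle_{\e^{-itH}\psi}&\le\delta\qquad\text{for }|t|\le\e^N,\\
\big\langle\nu_T\big\rangle_{\e^{-itH}\psi}&\le\delta\qquad\text{for }|t|\le T^{\delta N/8}.
\end{align*}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:time} to the space of Theorem~\ref{t:lower}. If $N\ge\ln T$ and $|t|\le\e^N$, the bracket in (\ref{law}) is at most an absolute constant $C$. We take $\rho=\e^{C/\delta}$ and $T_0\ge\rho^{4/3}$. If $|t|\le T^{\delta N/8}$, the bracket is at most $C+\frac\delta2\ln T$. Using (\ref{law}) with $T^{3/4}$ in place of $\rho$, we get the bound $\frac23\delta+C/\ln T$. Increasing $T_0$ makes this smaller than $\delta$ and ensures $(T/C)^{6n}\ge\e^{N^2}$.
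\end{proof}

\end{document}
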